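\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\olPi}{\overline{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{An Elementary Proof of Tight Localization of Electrical Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gurel-Gurevich, Nachmias and Sachdeva showed that taking absolute values of the entries of the symmetric transfer-current matrix of an $n$-vertex network gives a matrix of spectral norm at most $2\log n$. They derived this from an entropy bound, which they proved using the heat kernel and Fisher information. We give an elementary proof of the entropy bound, with the same constant. It consists of choosing an extremal matrix, expanding a square, and integrating $1/t$. The proof also yields a bound with no logarithm: in an unweighted graph, the unit current across a random edge has size at least $\delta$ on at most $4/\delta$ edges in expectation.
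\end{abstract}

\section{Introduction}

An electrical flow is optimal in $\ell_2$, but this does not prevent it from having a large $\ell_1$ norm, even when its source and sink are adjacent. Localization is the statement that this cannot happen for a typical edge.

Let $G$ be an unweighted graph with $n$ vertices and $m\ge1$ arbitrarily oriented edges, and let $i_e\in\R^E$ be the unit electrical flow between the endpoints of $e$. Schild, Rao and Srivastava~\cite{SRS18} bounded the average of $\norm{i_e}_1$ by $O(\log^2n)$. Gurel-Gurevich, Nachmias and Sachdeva~\cite{GGNS26} obtained the optimal order. Theorems~\ref{thm:unweighted}--\ref{thm:entropy} below are theirs, and the purpose of this note is to prove them more simply. Logarithms are to base $e$.

\begin{theorem}\label{thm:unweighted}
If $G$ is unweighted, then $m^{-1}\sum_{e\in E}\norm{i_e}_1\le 2\log n$.
\end{theorem}

The flows $i_e$ are the columns of the {\bf transfer-current} matrix $K$. A bar over a matrix will denote its entrywise absolute value. Theorem~\ref{thm:unweighted} is a special case of a spectral bound.

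\begin{theorem}\label{thm:transfer}
If $G$ is unweighted, then $\norm{\overline K}_{2\to2}\le2\log n$.
\end{theorem}

\subsection{Weighted networks}

Now give the edges of $G=(V,E)$ conductances $c_e>0$. With $B\in\R^{E\times V}$ the signed incidence matrix, $C=\diag(c_e)$, and $L^+$ the pseudoinverse of the Laplacian $L=B^\top CB$, the symmetric transfer-current matrix is
\[
  \Pi:=C^{1/2}BL^+B^\top C^{1/2}.
\]
It equals $K$ when all conductances are $1$.

\begin{theorem}\label{thm:weighted}
Every network on $n$ vertices satisfies $\norm{\olPi}_{2\to2}\le2\log n$.
\end{theorem}

The main theorem of \cite{GGNS26}, which contains the three statements above, replaces $\log n$ by an {\bf entropy} $H(\mu)=-\sum_x\mu(x)\log\mu(x)$, where $0\log0=0$.

\begin{theorem}\label{thm:entropy}
For every network and every non-zero $w\in\R^E$,
\begin{equation}\label{eq:main}
  \abs{w^\top\olPi w}\le 2H(\mu_w)\norm{w}_2^2,
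  \qquad\text{where}\qquad
  \mu_w(x):=\frac{1}{2\norm{w}_2^2}\sum_{e\ni x}w_e^2 .
\end{equation}
\end{theorem}

We prove this by writing $\Pi$ as the sum of a sparse matrix and a matrix whose entries have a small sum of squares. The splitting controls the entries of $\Pi$ at each scale separately, and the logarithm comes from integrating over the scales. A single scale gives the following bound, for which Theorem~\ref{thm:unweighted} and Markov's inequality would lose a factor of order $\log n$.

\begin{proposition}\label{prop:weak}
If $G$ is unweighted and $\delta>0$, then at most $4m/\delta$ ordered pairs of edges $(e,f)$ satisfy $\abs{i_e(f)}\ge\delta$.
\end{proposition}

The proof in \cite{SRS18} eliminates vertices one at a time by Schur complements. The proof in \cite{GGNS26} is the only earlier proof of the tight bound that we know of; the recent application to oblivious routing in \cite{GHRS26} uses the bound as a black box. That proof builds a continuous-time random walk from $w$ and diagonalizes its generator to write $\Pi$ as an integral of heat kernels. It then factors each kernel by the semigroup property, bounds the factors by Fisher information through a logarithmic-mean inequality, and integrates using de Bruijn's identity. None of these steps occurs here. We use only that $\Pi$ is a projection and that $L$ has non-positive off-diagonal entries and kernel the constants. Vectors $w$ with zero coordinates need no separate treatment.

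Our splitting is a variant of the divisible sandpile of Levine and Peres~\cite{LP09}, a discrete obstacle problem, and we construct it as a maximal subsolution, as in Perron's method. The idea of using an obstacle problem to split a function into a part of small support and a part of small $L^2$ norm is taken from the weak-type inequality for the Riesz transform of Ouyang, Spector and Stockdale~\cite{OSS26}; see \cite{CJLL26} and \cite{Wan26} for such inequalities on manifolds and on graphs. What we add is to run one sandpile from each vertex, coupled so that their odometers form a symmetric matrix. The symmetry reduces the $L^2$ estimate for $\Pi$ to the one-line identity~\eqref{eq:trace}. No result of the cited papers is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

It suffices to treat connected graphs without loops. Indeed, $\Pi$ is block diagonal, with a zero block for each loop and one block for the remaining edges of each component. (A loop counts twice in $\mu_w$, so that the total mass is $1$.) The bounds \eqref{eq:main} for the blocks add up to the bound for $G$ by concavity of $H$, and the bounds of Proposition~\ref{prop:weak} simply add. So from now on $G$ is connected and loopless. Parallel edges are allowed.

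Put $A:=C^{1/2}B$, so that $A_{ex}=0$ unless $x\in e$. The matrix $L=A^\top A$ has non-positive off-diagonal entries, and its kernel is spanned by the all-ones vector $\one$. The matrix $\Pi=AL^+A^\top$ is the orthogonal projection onto the column space of $A$, so $\Pi A=A$ and $\tr\Pi=n-1$.

Let $U\in\R^{V\times V}$ be any symmetric matrix and put $R:=I-LU$. Every column of $R$ sums to $1$, because $\one^\top L=0$. The matrix $\Pi-AUA^\top$ is symmetric, and expanding the trace of its square gives
\begin{equation}\label{eq:trace}
  \sum_{e,f}\bigl(\Pi_{ef}-(AUA^\top)_{ef}\bigr)^2
  =n-1-2\tr(LU)+\tr(LULU)
  =\tr(R^2)-1 .
\end{equation}
Here and below, double sums run over ordered pairs, including the diagonal.

\subsection{The symmetric sandpile}

One can picture column $y$ of $R$ as a unit of sand that starts at the vertex $y$. Raising $U_{xy}$ pushes some of this sand from $x$ to its neighbours. We give each vertex $x$ a capacity $a_x$, allow only sand in excess of capacity to be pushed, and push as much as the symmetry of $U$ permits.

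\begin{lemma}[Symmetric sandpile]\label{lem:sand}
Let $a\in\R^V_{\ge0}$ satisfy $\sum_xa_x>1$. There is a symmetric $U\in\R^{V\times V}$ such that, with $R=I-LU$ and with $\chi_{xy}\in\{0,1\}$ the indicator of $U_{xy}\neq0$, all $x,y\in V$ satisfy
\[
  \textup{(i)}\quad R_{xy}\ge a_x\chi_{xy},
  \qquad\qquad
  \textup{(ii)}\quad R_{xy}\le a_x\ \text{ or }\ R_{yx}\le a_y .
\]
\end{lemma}

\begin{proof}
The symmetric matrices satisfying (i) form a closed set containing $0$. This set is bounded. Indeed, by (i) the columns of $R$ are probability vectors, so $LU$ is bounded. Each column of $U$ has a zero entry, by (i) and $\sum_xa_x>1$, and $L$ is injective on the vectors that vanish at a given vertex.

Choose $U$ in this set with the largest sum of entries. Suppose that $R_{xy}>a_x$ and $R_{yx}>a_y$, where possibly $x=y$. Raise $U_{xy}=U_{yx}$ by $\varepsilon>0$. As $L$ is non-positive off the diagonal, the only entries of $R$ that decrease are $R_{xy}$ and $R_{yx}$. So (i) still holds for small $\varepsilon$, contrary to the choice of $U$.
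\end{proof}

\section{Truncated second moments}\label{sec:moments}

Fix a unit vector $w\in\R^E$ and write $\mu=\mu_w$, so that $\sum_{e\ni x}w_e^2=2\mu(x)$. For $t>0$ and $s\ge0$ define
\[
  Q(t):=\sum_{e,f}\min\Bigl\{\Pi_{ef}^2,\ \frac{t^2}{4}w_e^2w_f^2\Bigr\},
  \qquad\qquad
  \varphi(s):=\begin{cases}2s,& s\le1,\\ 1,& s>1.\end{cases}
\]

\begin{lemma}[Truncated second moment estimate]\label{lem:moment}
For every $t>1$,
\[
  Q(t)\le\sum_x\varphi\bigl(t\mu(x)\bigr)-1 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sand} with $a_x=t\mu(x)$. For all edges $e,f$,
\[
  \min\Bigl\{\Pi_{ef}^2,\ \frac{t^2}{4}w_e^2w_f^2\Bigr\}
  \le\bigl(\Pi_{ef}-(AUA^\top)_{ef}\bigr)^2
  +\frac{t^2}{4}w_e^2w_f^2\sum_{x\in e,\ y\in f}\chi_{xy},
\]
because either the last sum is at least $1$ or $(AUA^\top)_{ef}=0$. Summing over $e,f$ and using \eqref{eq:trace},
\begin{equation}\label{eq:split}
  Q(t)\le\sum_{x,y}\bigl(R_{xy}R_{yx}+a_xa_y\chi_{xy}\bigr)-1 .
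\end{equation}
Each term of this sum satisfies
\begin{equation}\label{eq:pair}
  R_{xy}R_{yx}+a_xa_y\chi_{xy}\le a_xR_{yx}+a_yR_{xy}.
\end{equation}
Indeed, both sides are symmetric in $x$ and $y$, so by (ii) we may assume $R_{xy}\le a_x$. This compares the first summands, since $R_{yx}\ge0$, and (i) compares the second.

The columns of $R$ sum to $1$, so the right-hand sides of \eqref{eq:pair} add up to $\sum_x2a_x$. It remains to replace $2a_x$ by $1$ when $a_x>1$. The entries of $R$ are at most $1$, so for such $x$ condition (i) forces row $x$ of $U$, and hence column $x$, to vanish. Thus $R_{xx}=1$ and $\chi_{xx}=0$, and the $(x,x)$ term of \eqref{eq:split}, which \eqref{eq:pair} bounded by $2a_x$, is equal to $1$.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By scaling we may assume $\norm{w}_2=1$. For real $p,q$ we have
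\[
  \abs{pq}=\int_0^\infty\min\Bigl\{p^2,\ \frac{t^2}{4}q^2\Bigr\}\frac{dt}{t^2}.
\]
This is trivial if $pq=0$, and otherwise each side of the point $t=2\abs{p/q}$ contributes $\abs{pq}/2$. Take $p=\Pi_{ef}$ and $q=w_ew_f$, and sum over $e,f$. Using the trivial bound $Q(t)\le t^2/4$ for $t\le2$ and Lemma~\ref{lem:moment} for $t>2$, we get
\[
  \abs{w^\top\olPi w}\le\int_0^\infty Q(t)\,\frac{dt}{t^2}
  \le\frac12+\sum_x\int_2^\infty\varphi\bigl(t\mu(x)\bigr)\frac{dt}{t^2}-\frac12 .
\]
Vertices with $\mu(x)=0$ contribute nothing. The others have $1/\mu(x)\ge2$, so
\[
  \int_2^\infty\varphi\bigl(t\mu(x)\bigr)\frac{dt}{t^2}
  =\int_2^{1/\mu(x)}\frac{2\mu(x)}{t}\,dt+\int_{1/\mu(x)}^\infty\frac{dt}{t^2}
  =2\mu(x)\log\frac{1}{2\mu(x)}+\mu(x).
\]
Summing over $x$ gives $\abs{w^\top\olPi w}\le2H(\mu)-2\log2+1\le2H(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:weighted}, \ref{thm:transfer} and \ref{thm:unweighted}]
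As $\olPi$ is symmetric, its norm is the maximum of $\abs{w^\top\olPi w}$ over unit vectors $w$. Since $H(\mu_w)\le\log n$, Theorem~\ref{thm:entropy} gives Theorem~\ref{thm:weighted}, and Theorem~\ref{thm:transfer} is the case of unit conductances. In that case $\sum_e\norm{i_e}_1=\one^\top\overline K\one\le m\norm{\overline K}_{2\to2}$, which gives Theorem~\ref{thm:unweighted}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
We have $Q(t)\le2t$ for all $t>0$: for $t>1$ by Lemma~\ref{lem:moment} and $\varphi(s)\le2s$, and for $t\le1$ because $Q(t)\le t^2/4$. With $w=m^{-1/2}\one$ and $t=2m\delta$ this reads
\[
  \sum_{e,f}\min\bigl\{i_e(f)^2,\ \delta^2\bigr\}\le4m\delta .
\]
Each pair with $\abs{i_e(f)}\ge\delta$ contributes $\delta^2$ to the left-hand side.
\end{proof}

\begin{thebibliography}{GGNS26}

\bibitem[CJLL26]{CJLL26}
Rui Chen, Renjin Jiang, Bo Li and Hong-Quan Li.
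\newblock The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds.
\newblock arXiv:2609.23503, 2026.

\bibitem[GGNS26]{GGNS26}
Ori Gurel-Gurevich, Asaf Nachmias and Sushant Sachdeva.
\newblock A tight bound on localization of electrical flows.
\newblock arXiv preprint, May 2026.

\bibitem[GHRS26]{GHRS26}
Gramoz Goranci, Monika Henzinger, Harald R\"acke and A.~R. Sricharan.
\newblock Single electrical routing is an optimal oblivious routing.
\newblock arXiv:2612.36280, 2026.

\bibitem[LP09]{LP09}
Lionel Levine and Yuval Peres.
\newblock Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.
\newblock \emph{Potential Analysis}, 30:1--27, 2009. arXiv:0704.0688.

\bibitem[OSS26]{OSS26}
Yuyuan Ouyang, Daniel Spector and Cody~B. Stockdale.
\newblock A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$.
\newblock arXiv:2608.18068, 2026.

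\bibitem[SRS18]{SRS18}
Aaron Schild, Satish Rao and Nikhil Srivastava.
\newblock Localization of electrical flows.
\newblock In \emph{Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2018. arXiv:1708.01632.

\bibitem[Wan26]{Wan26}
Zihao Wang.
\newblock Endpoint Riesz transforms on normalized graphs.
\newblock arXiv:2609.28531, 2026.

\end{thebibliography}

\end{document}
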